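\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{prob}{Problem}
\newcommand{\vp}{\varphi}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1}}

\title{Sharp distance conditions for list colorings of\\
$K_5$-minor-free graphs with truncated lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and an integer $k$, let $f_k(v)=\min\{d(v),k\}$, and let $d(S_k)$ be the least distance between two components of the subgraph induced by the vertices of degree less than $k$. Motivated by a question of Richter, Cranston, Pruchnewski, Tuza and Voigt asked when an $r$-connected $K_5$-minor-free graph other than a Gallai tree is $f_k$-list colorable. They showed that $d(S_k)\ge3$ suffices if $k\ge8$, or if $k\ge7$ and $r=3$.

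We determine the exact distance condition for all $k\ge6$ and $r\le3$: the hypothesis $d(S_k)\ge d$ suffices if and only if $d\ge3$ and $r+k+d\ge12$. In particular, Richter's original value $k=6$ works for 3-connected graphs with $d(S_6)\ge3$. For $k=5$ we show that distance 6 is not enough, even for planar graphs, but that some absolute constant is.
\end{abstract}

\section{Introduction}

A {\it list assignment} $L$ gives each vertex $v$ of a graph a set $L(v)$ of colors. An {\it $L$-coloring} is a proper coloring that takes the color of each vertex from its list. A graph is {\it $f$-list colorable} if it has an $L$-coloring whenever $|L(v)|=f(v)$ for all $v$. Thomassen \cite{T} proved that planar graphs are 5-list colorable, and \v{S}krekovski \cite{S} proved the same for $K_5$-minor-free graphs.

Lists as long as the degrees are also well understood. A {\it Gallai tree} is a connected graph whose blocks are complete graphs and odd cycles. Each such block $K$ is regular, and we denote its degree by $\rho_K$.

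\begin{theo}[\cite{B,ERT}]\label{gallai}
Let $H$ be connected and let $|L(v)|\ge d(v)$ for all $v$. If $H$ has no $L$-coloring, then $H$ is a Gallai tree, and each block $K$ has a set $L_K$ of $\rho_K$ colors such that every list $L(v)$ is the disjoint union of the sets $L_K$ with $v\in K$.
\end{theo}

Put $f_k(v)=\min\{d(v),k\}$. Richter asked whether every 3-connected non-complete planar graph is $f_6$-list colorable; see \cite{H}. Zhou, Zhu and Zhu \cite{ZZZ} showed that the answer is negative, but that it becomes positive when 6 is replaced by 16. Jiang, Xu, Xu and Zhu \cite{JXXZ} placed the best constant between 9 and 12, and the range has since been narrowed to 10 or 11; see the account in \cite{Z}. For 3-connected $K_5$-minor-free graphs no constant works \cite{CPTV}.

Cranston, Pruchnewski, Tuza and Voigt \cite{CPTV} studied what happens when the vertices of small degree are kept apart. Let
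$$S_k=\{v\in V(G) : d(v)<k\}\quad\mbox{and}\quad B_k=V(G)\setminus S_k .$$
Let $d(S_k)$ be the least distance in $G$ between two components of $G[S_k]$. We put $d(S_k)=\infty$ if there are fewer than two components. Call a triple $(r,k,d)$ {\it sufficient} if every $r$-connected $K_5$-minor-free graph with $d(S_k)\ge d$ that is not a Gallai tree is $f_k$-list colorable.

\begin{theo}[\cite{CPTV}]\label{old}
The triples $(1,6,5)$, $(1,7,5)$, $(3,7,3)$, and $(1,k,3)$ for $k\ge8$, are sufficient. The triples $(1,7,3)$, $(3,5,4)$, and $(3,k,2)$ for $k\ge5$, are not.
\end{theo}

The later papers cited above concern the problem without a distance condition. As far as we know, Theorem~\ref{old} has not been improved. Our main result decides all the cases that it leaves open for $k\ge6$.

\begin{theo}\label{main}
Let $r\in\{1,2,3\}$, $k\ge6$ and $d\ge2$. Then $(r,k,d)$ is sufficient if and only if
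$$d\ge3\quad\mbox{and}\quad r+k+d\ge12 .$$
\end{theo}

The counterexamples for $d\ge3$ are planar, so in that range the answer for planar graphs is the same. For $k=5$ we give a negative answer to Problem~4 of \cite{CPTV}, and we prove that $(1,5,D)$ is sufficient for some constant $D$. We do not determine the best $D$. The tables show the least sufficient $d$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\multicolumn{5}{c}{{\bf Table 1:} from \cite{CPTV}}\\ \hline
$r\backslash k$ & 5 & 6 & 7 & $\ge8$\\ \hline
1 & $\ge5$ & 4--5 & 4--5 & 3\\ \hline
2 & $\ge5$ & 3--5 & 3--5 & 3\\ \hline
3 & $\ge5$ & 3--5 & 3 & 3\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c|c|c|c|c|}
\multicolumn{5}{c}{{\bf Table 2:} this paper}\\ \hline
$r\backslash k$ & 5 & 6 & 7 & $\ge8$\\ \hline
1 & 7--$D$ & 5 & 4 & 3\\ \hline
2 & 5--$D$ & 4 & 3 & 3\\ \hline
3 & 5--$D$ & 3 & 3 & 3\\ \hline
\end{tabular}
\end{center}

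In Section 2 we replace each component of $G[S_k]$ by a simple requirement on its neighbors. In Section 3 we show that $(1,6,4)$ and $(2,6,3)$ are not sufficient, while $(1,7,4)$, $(2,7,3)$ and $(2,6,4)$ are. Section 4 treats $(3,6,3)$. Together with Theorem~\ref{old}, these six statements prove Theorem~\ref{main}. Section 5 deals with $k=5$, and Section 6 lists open problems. Three of our planar lemmas build on Thomassen's induction \cite{T}, in which two colors are set aside for a boundary vertex.

\section{Observations}

Let $G$ be a connected $K_5$-minor-free graph that is not a Gallai tree, and let $|L(v)|=f_k(v)$. By Theorem~\ref{gallai} we may assume $B_k\ne\emptyset$. Let $H$ be a component of $G[S_k]$, and let $N=N(H)$ be the set of its neighbors in $B_k$. A choice $\vp$ of colors for $N$ from the lists, proper or not, is {\it blocking} if $H$ cannot be colored compatibly with $\vp$. Theorem~\ref{gallai} gives the following.

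\begin{obs}\label{rainbow}
If $\vp$ is blocking and $u\in V(H)$, then the neighbors of $u$ in $N$ receive distinct colors of $L(u)$.
\end{obs}

So we can prevent blocking by precoloring one vertex of $N$. If $k\ge6$ and there is at most one component, the rest of $G[B_k]$ is then colorable by \cite{S}. Until Section 5 we therefore assume that there are at least two components and that $d(S_k)\ge3$. The sets $N(H)$ are then disjoint.

\begin{lem}\label{comp}
Let $t=1$; or let $t=2$ and $G$ be 2-connected; or let $t=4$ and $G$ be 3-connected. Then one of the following holds for $H$.
\begin{enumerate}
\item[(a)] We can delete at most one color from each list in $N$, and add edges within $N$ by contracting parts of $H$ onto vertices of $N$, so that no proper coloring of $N$ is blocking.
\item[(b)] There are $z,z'\in N$ on no common cycle of $G-H$, and a set $A$ of fewer than $k$ colors, such that every blocking choice gives $z,z'$ distinct colors of $A$.
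\item[(c)] There are $t$ vertices of $N$, each with at most three colors called {\em bad}, such that every blocking choice gives all $t$ of them bad colors. For $t=2$ we assert this only for choices that give the two vertices distinct colors.
\end{enumerate}
\end{lem}

\pf
Assume that (a) and (b) fail. Then $H$ is a Gallai tree, and $H\ne K_1$ by Observation~\ref{rainbow}. Let $V_c$ be the set of vertices of $H$ with $c$ in their list, and write ${\bf 1}_X$ for the indicator vector of $X\subseteq V(H)$. For a blocking $\vp$, Theorem~\ref{gallai} gives
$${\bf 1}_{V_c}=\sum_{z:\,\vp(z)=c}{\bf 1}_{N_H(z)}+\sum_{K:\,c\in L_K}{\bf 1}_K .$$
The vectors ${\bf 1}_K$ are linearly independent, as one sees by removing end blocks.

Since (a) fails, each color $c$ is avoided by some blocking choice. Hence each $L(u)$ is the disjoint union of fixed sets $M_K$, taken over the blocks $K\ni u$. As in \cite{CPTV}, we can contract $H$ onto any $z\in N$. So some blocking choice uses the color of $z$ only once. Hence ${\bf 1}_{N_H(z)}=\sum_K\varepsilon_K(z){\bf 1}_K$ with $\varepsilon_K(z)\in\{0,\pm1\}$. Comparing coefficients, every blocking $\vp$ satisfies
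\begin{equation}\label{e1}
[c\in L_K]=[c\in M_K]-\sum_{z:\,\vp(z)=c}\varepsilon_K(z),
\end{equation}
where a bracket equals 1 or 0 according as its statement is true or false. Let $Z_K=\{z:\varepsilon_K(z)=1\}$. Summing over $c$ gives $|M_K|\le\rho_K+|Z_K|$.

A {\it branch} of $K$ is a component of $H-E(K)$. If $\varepsilon_K(z)\ne0$, then $z$ has a neighbor in every branch. Indeed, a vertex of $K$ not adjacent to $z$ lies in another block with nonzero coefficient, and we can continue away from $K$ until we reach a neighbor of $z$.

\step{Claim:} {\it Let $u\in K$. If every blocking choice gives $Z_K$ distinct colors of $L(u)$, then $|M_K|\le3$.}

Otherwise $|Z_K|\ge4-\rho_K$. Contracting the branches makes $Z_K$ completely joined to $K$. Thus $K\ne K_4$. If $K$ is a cycle, then two vertices of $Z_K$ cannot be joined by a path in $G-H$. If $K=K_2$, then three vertices of $Z_K$ cannot lie in one block of $G-H$, since a 2-connected graph has a $K_3$-minor rooted at any three vertices. In both cases (b) holds with $A=L(u)$. This proves the claim.

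\step{(1) $t=1$.} Among the blocks on which some $z$ has a nonzero coefficient, choose a block $K$ with a vertex $u$ in no other such block. Then $Z_K=N(u)\cap N\ne\emptyset$, and $\varepsilon_K$ has no negative value. By the claim and (\ref{e1}), any $x\in Z_K$ satisfies (c) with bad set $M_K$.

\step{(2) $t=2$.} Take $x$ from (1). Since $|N|\ge2$, we can repeat the choice of $K$ and $u$ with $N-x$ in place of $N$. Then $\emptyset\ne Z_K-x\subseteq N(u)$, and only $x$ can have a negative coefficient. The claim applies, by (\ref{e1}) if $x\in Z_K$ and by Observation~\ref{rainbow} otherwise. Take $y\in Z_K-x$. If $\vp$ is blocking and $\vp(y)\ne\vp(x)$, then $\vp(y)\in M_K$ by (\ref{e1}).

\step{(3) $t=4$.} Every non-cut vertex of an end block $K$ has list $M_K$, and its set of neighbors in $N$ is $Z_K$. By the claim its degree is at most 3. As $G$ is 3-connected, $K=K_2$, $|Z_K|=2$ and $H\ne K$. So $H$ has at least two leaves, each with three colors and two neighbors in $N$. If two leaves have no common neighbor in $N$, then (c) follows from Observation~\ref{rainbow}.

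Suppose that leaves $u_1,u_2$ have neighbors $x,y$ and $y,w$ in $N$, where $x\ne w$. Contracting $u_1$ onto $x$ and $H-u_1$ onto $w$ makes $xyw$ a triangle. If $L(u_1)$ and $L(u_2)$ share at most one color, delete it from $L(y)$. Otherwise fix two common colors. Delete the third color of $L(u_1)$ from $L(x)$ and $L(y)$, and the third color of $L(u_2)$ from $L(w)$. A blocking choice now uses only two colors on the triangle. In both cases (a) holds.

So all leaves have the same neighbors $x,y$ in $N$. As (b) fails, $x$ and $y$ lie on a cycle of $G-H$. By 3-connectivity, a path in $G-H-\{x,y\}$ joins this cycle to some $z\in N$. Thus $G-H$ has a $K_3$-minor rooted at $x,y,z$. A block with $\varepsilon_K(z)\ne0$ is not an end block, so two of its branches contain leaves. One such branch and the rest of $H$ are adjacent connected sets, each adjacent to $x,y,z$. This gives a $K_5$-minor, a contradiction.
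\eop

A {\it system} is a $K_5$-minor-free graph $\Gamma$ with lists, in which some vertices are {\it special}. A special vertex has $k$ colors, of which three are bad and the others are {\it good}. A vertex that receives a good color is itself called good. There are four kinds of systems.
\begin{enumerate}
\item[(A)] $k=7$. The special vertices are independent, and all must become good. Their neighbors have 7 colors, and the other vertices have at least 5.
\item[(B)] $k=7$. The special vertices are the ends of a matching, whose edges we call {\it pairs}. Each pair must get a good end. The other vertices have at least 6 colors.
\item[(C)] $k=6$. The pairs form an induced matching, and each must get a good end. Neighbors of special vertices have 6 colors, and the other vertices have at least 5.
\item[(D)] $k=6$. Some vertices, called {\it markers}, are not to be colored. Each has four neighbors, and these neighborhoods partition the special vertices. Each marker must get a good neighbor. The other vertices have at least 5 colors.
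\end{enumerate}
A system may also contain a matching of {\it loose edges}. The ends of a loose edge $zz'$ are not special, have $k$ colors, and lie on no common cycle of $\Gamma-zz'$. They must not receive two distinct colors of a given set $A$ with $|A|<k$. They may receive equal colors unless $zz'$ is a bridge.

\begin{obs}\label{red}
If all systems of kind (A), (B), (C) or (D) are colorable, then $(1,7,4)$, $(2,7,3)$, $(2,6,4)$ or $(3,6,3)$, respectively, is sufficient.
\end{obs}

To see this, start with $G[B_k]$ and apply Lemma~\ref{comp} to each $H$. In case (a), make the stated changes. In case (b), make $zz'$ a loose edge; if it is already an edge of $G$, it is a bridge of the new graph. In case (c), make the $t$ vertices special, and join them by an edge if $t=2$ or by a marker if $t=4$. The result is a minor of $G$. If $d(S_k)\ge4$, no edge joins different sets $N(H)$, so the neighbors of special vertices keep their full lists.

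A {\it rooted} system has in addition a clique $T$ of at most two vertices, at most one of which is special or a marker. The vertices of $T$ other than markers are precolored and never count as good. In kind (A) they are not special. An edge within $T$ is disregarded in the conditions (A)--(D), and a marker in $T$ may have from one to four neighbors.

\begin{lem}\label{loose}
If all rooted systems of one kind without loose edges are colorable, then all rooted systems of that kind are colorable.
\end{lem}

\pf
We use induction on the number of loose edges. Let $zz'$ be one. If it is a bridge, let $z$ be on a side without root vertices. Color the other side first. Give $z$ a color different from that of $z'$, and outside $A$ if $z'$ has a color in $A$. Then color the side of $z$ with root $\{z\}$.

Otherwise some vertex $t$ separates $z$ from $z'$ in $\Gamma-zz'$. By symmetry, the component $U$ of $\Gamma-zz'-t$ containing $z$ misses $T$. Assign to $U\cup\{t\}$ all pairs and markers that meet $U$, and also $t$ if it is a marker. Color $\Gamma-U$ subject to the remaining requirements. The loose edge now permits at least two colors for $z$, and we choose one not used on $t$. Finally color $\Gamma[U\cup\{t\}]+tz$ with root $\{t,z\}$. The edge $tz$ can be obtained by contracting a path through $z'$. So this graph is $K_5$-minor-free, its loose edges satisfy the cycle condition, and those that were bridges remain bridges.
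\eop

From now on systems are rooted and have no loose edges. Extend $\Gamma$ to an edge-maximal $K_5$-minor-free graph on at least four vertices. By Wagner's theorem \cite{W}, this graph is a union of {\it pieces} $X_1,X_2,\dots$, none contained in another, with the following properties.
\begin{itemize}
\item Each piece is a plane triangulation without separating triangles, or the Wagner graph $V_8$, which is cubic and triangle-free.
\item $X_1$ contains $T_1=T$. For $i>1$, the set $T_i$ of vertices that $X_i$ shares with earlier pieces is a clique of size at most 3 contained in one earlier piece.
\end{itemize}
We shall color the pieces in this order. The added edges need not be properly colored.

We fix some conventions for plane graphs. A {\it near-triangulation} has an outer cycle $C$, and all its bounded faces are triangles. Vertices are {\it outer} if they lie on $C$, and {\it inner} otherwise. A {\it base} is a precolored subpath $pq$ or $pmq$ of $C$; conditions on $m$ are void in the first case. The other path of $C$ from $p$ to $q$ is denoted by $W$.

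Edges between precolored vertices impose no condition. We may give a precolored vertex a new color and make the same substitution in the lists of its neighbors. Thus precolored vertices may be assumed to have distinct colors.

Before applying a lemma to part of a piece, we add new vertices with long lists. They triangulate the faces, complete the base if necessary, and form an outer cycle together with prescribed vertices of one face. Within an induction, a deletion may create cut vertices. We then color block by block, taking an edge at the colored cut vertex as the base of each new block.

\section{Small connectivity}

\begin{theo}\label{ex}
There are a connected planar graph with $d(S_6)=4$ and a 2-connected planar graph with $d(S_6)=3$ that are neither Gallai trees nor $f_6$-list colorable.
\end{theo}

\pf
A {\it trap} prevents three vertices on a face from receiving the three colors of a set $S$. Join them to a new vertex $y$ with list $S\cup S'$, where $S'$ consists of three new colors. Complete the trap in one of two ways.
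\begin{itemize}
\item Join $y$ completely to a new triangle with lists $S'$.
\item Do the same, and choose one of the three vertices as the {\it owner}. Join the owner completely to a second new triangle with lists $S$. Join the two triangles by an edge, and add a new color 0 to the lists of its ends.
\end{itemize}
If the three vertices use all of $S$, then $y$ uses a color of $S'$. In the first form the triangle cannot be colored. In the second form both ends of the joining edge need color 0. A similar pair of triangles is used in \cite{JXXZ}.

Let $F$ be an octahedron with outer triangle $stu$ and inner vertices $w_1,w_2,w_3$, adjacent to $\{s,t\}$, $\{s,u\}$, $\{t,u\}$, respectively. Put
$$L(w_1)=\{\sigma,\tau,3,4,5,6\},\quad L(w_2)=\{\sigma,1,2,3,4,5\},\quad L(w_3)=\{\tau,1,2,3,4,5\},$$
and insert four traps:
$$stw_1:\{\sigma,\tau,6\},\quad suw_2:\{\sigma,1,2\},\quad tuw_3:\{\tau,1,2\},\quad w_1w_2w_3:\{3,4,5\}.$$
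If $s,t$ have colors $\sigma,\tau$ and $u$ has color 1 or 2, then the first three traps force all $w_i$ into $\{3,4,5\}$, which the last trap forbids. So $F$ excludes two colors at $u$. In every copy below, the internal colors are chosen anew.

Give two vertices $s,t$ disjoint lists of size 6. For each $(\sigma,\tau)\in L(s)\times L(t)$, add a common neighbor $u$ with list $\{\sigma,\tau,1,2,1',2'\}$. On the two sides of the path $sut$, place copies of $F-st$ excluding $1,2$ and $1',2'$. The resulting planar graph is not colorable. Only the triangles of the traps have vertices of degree less than 6, and all lists have size $f_6$. With traps of the first form we get $d(S_6)=4$.

For the second graph we use traps of the second form, so we need distinct owners. Let $J$ be an octahedron with three distinct colors prescribed on its outer triangle. Give each inner vertex $u$ the two colors prescribed on its outer neighbors, together with the same four new colors $1,2,7,8$. In the face formed by $u$ and these neighbors, insert a copy of $F$ excluding $1,2$, whose four traps are owned by $w_1,u,w_3,w_2$, in this order. The inner triangle of $J$ is left with only $7,8$. Thus $J$ forbids the prescribed coloring, and no outer vertex of $J$ is an owner.

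Now repeat the first construction with the following change to $F$. Replace the first trap by a copy of $J$ forbidding $(\sigma,\tau,6)$ on $(s,t,w_1)$, and let $w_2,w_3,w_1$ own the other three traps. The graph obtained is 2-connected and not colorable. No vertex is adjacent to two components of $G[S_6]$, so $d(S_6)=3$.
\eop

We turn to the positive results.

\begin{lem}\label{lemA}
Let $G$ be a near-triangulation with a base, and let $I$ be an independent set of inner vertices, none adjacent to $m$. Suppose that the vertices of $I$ have 4 colors. Suppose that each uncolored neighbor of $I\cup\{m\}$ has 7 colors if it is inner and 4 if it is outer, and that each other uncolored vertex has 5 colors if it is inner and 3 if it is outer. Then the coloring of the base extends to $G$.
\end{lem}

\pf
Take a counterexample with fewest edges. If $C$ has a chord not incident with $m$, color the side containing the base, and then the other side with the chord as base. If $ms$ is a chord, give $s$ a color not used on the base, and color the two sides with bases $pms$ and $smq$. If $W$ is a single edge, delete $m$. So $C$ has no chord, and $W$ begins with three vertices $p,v,w$.

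If there is a separating triangle, color its outside first. To color the inside, delete one vertex of the triangle. Its inner neighbors become outer and lose one color, so those in $I$ can be removed from $I$. Hence there is no separating triangle.

Suppose that the first and last neighbors $s,s'$ of some $y\in I$ on $W$ are distinct and not consecutive. Split $G$ along $sys'$. Color the side containing the base, where $y$ is an ordinary outer vertex, and then the other side with base $sys'$. So the outer neighbors of each $y\in I$ lie on one edge of $W$.

Choose $a,b\in L(v)$ different from the color of $p$. Let $J$ consist of the neighbors of $v$ in $I$ whose lists contain both $a$ and $b$. Delete $J\cup\{v\}$, and remove $a,b$ from the lists of its inner neighbors. At most one $y\in J$ is adjacent to $w$. If there is one, choose a third color $c\in L(y)$ and remove it from the lists of the inner neighbors of $y$ too.

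The neighbors of $v$ in $I\setminus J$ keep three colors, and we remove them from $I$. Every vertex that had 7 colors keeps at least 4. So the smaller graph can be colored. Give $v$ one of $a,b$ not used on $w$, and give the other to all vertices of $J-y$. Finally, $y$ is not adjacent to $p$, so one of $a,b,c$ is available for it.
\eop

\begin{theo}
The triple $(1,7,4)$ is sufficient.
\end{theo}

\pf
In a system of kind (A), restrict each special vertex to its four good colors. A piece $V_8$ can be colored greedily. For a planar piece $X_i$ use Lemma~\ref{lemA}. If $|T_i|=3$, first delete one vertex of $T_i$, as we did for separating triangles.
\eop

For systems of kind (B) we count edges. Consider a plane graph with additional arcs, drawn without crossings. A {\it link} is an arc joining the two vertices of a pair; they need not be adjacent. A {\it flag} is a short arc from a vertex into a face. Each vertex has at most one link or flag. The {\it weight} of a cycle is the number of its vertices that have no flag pointing to its inside. Links and flags do not count toward degrees.

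\begin{lem}\label{lemB}
Let $G$ be a plane graph with precolored outer cycle $C$ of weight 3, in which every cycle has weight at least 3. Suppose that at most two links meet $C$ and that none has both ends on $C$. Suppose that each inner vertex has 4 colors if it has a flag, 7 colors including 4 good ones if it is paired, and 6 colors otherwise. Then the coloring extends so that every pair has a good inner vertex.
\end{lem}

\pf
Take a counterexample whose set $R$ of inner vertices is smallest. A cycle of weight 3 has no chord inside it, since the two resulting cycles would have total weight 5.

Suppose that a cycle $Q\ne C$ of weight 3 encloses a vertex. Then $Q$ contains a vertex of $R$. At most three links join $Q$ to enclosed vertices. If there are at most two, color first the outside of $Q$ and then its inside. If there are three, let $x_1,x_2,x_3$ be their ends on $Q$, with $x_1\notin C$. Delete the enclosed vertices and link $x_1$ to $x_2$ inside $Q$. In a coloring of this smaller graph, $x_1$ or $x_2$ is good. Only two of the three old pairs remain to be satisfied, so we can color the inside of $Q$. Hence $C$ is the only cycle of weight 3 that encloses a vertex.

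An inner vertex of degree at most 3 can be deleted and colored last, with a good color if it is paired. We can also delete an inner vertex of degree at most 5 that has no flag or link. Suppose that $x,y\in R$ form a pair and $d(y)\le6$. Delete $y$, restrict $x$ to its good colors, and shorten the link to a flag at $x$. A cycle whose weight drops passes through $x$ and encloses $y$, so its weight was at least 4. Thus the rest can be colored, and then $y$.

Let $\phi$ be the number of flags at $R$, and let $s\le2$ be the number of links meeting $C$. Since none of these deletions is possible,
\begin{equation}\label{e2}
\sum_{v\in R}d(v)\ge6|R|-2\phi-2s .
\end{equation}

Consider a subgraph with $n\ge2$ vertices, $h$ of them on its outer face, and with $\psi$ flags in bounded faces. By the weight condition, each bounded face is incident with at least three vertices that have no flag in it. So Euler's formula bounds the number of edges by $3n-3-h-\psi$; additional components only improve this bound.

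Let $e$ be the number of edges within $R$, and $e'$ the number between $R$ and $C$. For $G$ itself we have $h=|C|$ and $\psi=\phi+|C|-3$, which gives $e+e'\le3|R|-\phi$. In particular $|R|\ge2$, as inner degrees are at least 4. For $G[R]$ we have $h+\psi\ge\phi+s$, which gives $e\le3|R|-3-\phi-s$. Adding, we obtain
$$\sum_{v\in R}d(v)=2e+e'\le6|R|-2\phi-3-s .$$
This contradicts (\ref{e2}), since $s\le2$.
\eop

Say that a pair {\it enters} the piece $X_i$ if it has one end in $T_i$ and the other in $X_i-T_i$. If $|T_i|=3$, let $X_j$ be the first piece containing $T_i$. Then $T_i\ne T_j$, and $T_i$ bounds a face of $X_j$. To {\it merge} $X_i$ means to draw it in this face and to regard it as part of $X_j$. Pieces remain planar as long as no triangle is used twice.

\begin{theo}
The triple $(2,7,3)$ is sufficient.
\end{theo}

\pf
In a system of kind (B), go through the pieces from last to first, and merge each piece that three pairs enter. The pairs are disjoint, so no triangle is used twice. Now at most two pairs enter each piece. Color the planar pieces by Lemma~\ref{lemB}, with no flags and with an outer triangle containing $T_i$. Color each piece $V_8$ greedily, using good colors on special vertices.
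\eop

Systems of kind (C) require the longest argument.

\begin{lem}\label{lemC}
Let $G$ be a near-triangulation with a base. Let the pairs form an induced matching of inner vertices, none adjacent to $m$. Suppose that each special vertex has 6 colors, three of them good. Suppose that every other inner vertex has 6 colors if it is adjacent to $m$ or to a special vertex, and 5 otherwise. Suppose that each uncolored outer vertex has 4 colors if it is adjacent to $m$, and 3 otherwise. Then the coloring of the base extends so that every pair has a good end.
\end{lem}

\pf
Take a counterexample with fewest edges, and write $\vp$ for the colors already assigned. Whenever we have provided for a good end of a pair, we treat its remaining ends as ordinary vertices. Steps (1)--(5) simplify the graph near the neighbor of $p$ on $W$. Steps (6) and (7) remove this neighbor and deal with the pairs that it exposes.

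\step{(1) The outer neighbors of a special vertex form a subpath of $W$.}

As in Lemma~\ref{lemA}, $C$ has no chord and $W$ begins with three vertices $p,v,w$. Suppose that two successive outer neighbors $s,s'$ of a special vertex $y$ are not consecutive on $W$. Cut off the region between $sys'$ and $W$. Restrict $y$, now an outer vertex, to its good colors, and color the rest of $G$. Then color the region with base $sys'$. We call this operation {\it pulling} $y$.

\step{(2) Filling a cycle.}

Let $xy$ be a pair and let $Q$ be a cycle through $x$ such that $R=Q-\{x,y\}$ is a path on at most three vertices. If $R$ has three vertices, assume that its middle vertex is $m$ or is special. If $y$ is inside $Q$, assume that it has at most two neighbors on $Q$. Then every coloring of $Q$ extends to the inside so that each pair with an end inside $Q$ and no end on $R$ has a good end.

Indeed, give $y$ a good color if it is inside. Delete $x$ and $y$ from the closed disk. Their neighbors inside $Q$ are not special and keep four colors, so minimality applies with base $R$.

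\step{(3) A separating triangle encloses exactly one vertex, which is paired with a vertex of the triangle.}

Suppose that no enclosed vertex is both adjacent to the whole triangle and paired with one of its vertices. Color the outside first. If the triangle contains a special vertex, fill it by (2). Otherwise take one edge as base, and give the third vertex the list formed by the three colors on the triangle. So there is such an enclosed vertex $y$. By the same argument the three triangles at $y$ are faces.

\step{(4) Cycles of length four through $v$.}

Call the inner neighbors of $v$ its {\it children}, and list them as $u_1,u_2,\dots$ from $p$ to $w$. If a pair contains a child, its first child is its {\it leader}. The pair is {\it late} if its leader is not $u_1$. By (3), the only neighbor of a leader that comes earlier in $p,u_1,u_2,\dots$ is its predecessor.

\smallskip
(4a) {\it If $xy$ is a pair, $x$ is a child and $y$ is not, then every common neighbor $u\ne x$ of $v$ and $y$ is adjacent to $x$.}

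Otherwise replace the inside of $vxyu$ by the edge $xu$, color the smaller graph, and fill the cycle by (2).

\smallskip
(4b) {\it If $x,x'$ are children in different pairs, then every common neighbor $u\ne v$ of $x$ and $x'$ is adjacent to $v$.}

Otherwise choose $x,x'$ so that the inside of $vxux'$ is minimal. No special vertex inside is adjacent to both $v$ and $u$. If the partners of both $x$ and $x'$ are inside, replace the inside by the edge $xx'$ and make this edge a pair. Otherwise replace the inside by the edge $vu$. Color the smaller graph. At least one of the two old pairs, say that of $x$, now has a good end. Fill the cycle by (2) with $R=vxu$.

\step{(5) Keeping the late pairs away from $m$.}

Choose $a,b\in L(v)\setminus\{\vp(p)\}$. A {\it shortcut} is a path from $v$ to an inner neighbor $n$ of $m$ of one of two types: the edge $vn$, or a path whose internal vertices lie in one late pair, where $n$ is not adjacent to $v$. If there is no shortcut, put $G^*=G$.

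Otherwise choose a shortcut for which the cycle $Q$ that it forms with $nmpv$ bounds a minimal region. Precolor $n$, avoiding the three colors of the base and at most two more. If $n$ is adjacent to $v$, avoid $a$ and $b$. If it is not, and $u_1$ is special, avoid two good colors of $u_1$ other than $\vp(p)$.

Delete $p$ and the inside of $Q$. Add $nv$ if it is missing, and add a diagonal if this creates a face of length four. By minimality, this graph has a coloring with base $nmq$ in which $v$ gets $a$ or $b$. (If $nv$ is new, rename the color of $n$ so that the edge imposes no condition.)

It remains to color the inside of $Q$. If the pair used by the shortcut has an end inside $Q$, that end has only one neighbor on $Q$, by (4a) and the choice of $Q$. Give it a good color. Delete this pair from the closed disk, and remove its colors from the lists of its neighbors. Call the resulting near-triangulation $G^*$. In $G^*$ the vertex $v$ has no chord. Rename $n$ as $q$, let $w$ be the outer vertex following $v$, and put $a=b=\vp(v)$. If $w$ is uncolored, remove $\vp(v)$ from its list, which leaves three colors.

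In either case, no child in $G^*$ is adjacent to $m$, and no uncolored neighbor of $m$ in $G^*$ is adjacent to a late pair.

\step{(6) Removing $v$.}

Delete $v$ from $G^*$, and remove $a,b$ from the lists of its children. Unless stated otherwise, an uncolored $v$ will take one of $a,b$ after $w$ is colored. For each leader $x$ choose a set $O$ of four of its remaining colors. If $x=u_1$, choose instead three remaining colors other than $\vp(p)$. If possible, include a good color $g$ in $O$. If the shortcut used a pair and $x=u_1$, we can and do take $g\ne\vp(q)$. A color $g$ can fail to exist only when $G^*=G$, $x=u_1$, and the good colors of $x$ are $a,b,\vp(p)$.

If $G^*=G$ and a leader $x$ is adjacent to $w$, then by (1) its neighbors on $W-p$ form a path $v=v_0,v_1,\dots,v_j$. We call this path the {\it fan} of $x$. Only the last leader can have a fan. Put $L(v_0)=\{a,b\}$.

\smallskip
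(6a) {\it The partner $y$ of $x$ lies inside a triangle $xv_iv_{i+1}$.}

By (3), $y$ has degree 3. Let $A$ be its set of good colors. Delete $y,v_1,\dots,v_{j-1}$, to be colored later, and make $x$ ordinary. If $L(v_i)\not\subseteq A$, we shall color $v_{j-1},\dots,v_0$ greedily, using a color outside $A$ on $v_i$ if both $x$ and $v_{i+1}$ have colors in $A$. If $L(v_i)\subseteq A$, give $x$ its original list minus $A$. We shall then color $v_0,\dots,v_{i-1}$ and afterwards $v_{j-1},\dots,v_i$ greedily. In both cases a good color remains for $y$.

\smallskip
(6b) {\it The leader $u_1$ has no fan, and its good colors are $a,b,\vp(p)$.}

We shall give $u_1$ the color of $\{a,b\}$ not used on $v$. Suppose that there is a cycle $vu_1uy'x'$, where $x'y'$ is a late pair and neither $u$ nor $y'$ is adjacent to $v$. Choose $x'$ last, and then choose $u$ so that the inside is maximal. Replace the inside by the edge $ux'$, which is new by (4b). The cycle will be filled at the end by (2), with $R=vu_1u$.

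Whether or not there is such a cycle, cut off anything beyond a chord at $u_1$, to be colored later. Then delete $u_1$ and remove $a,b$ from the lists of its inner neighbors.

\step{(7) The remaining leaders.}

We treat these from last to first. At each stage we have a near-triangulation whose inner vertices have their original lists. What we remove will be colored afterwards, in reverse order.

Let $x$ be the last remaining leader, let $y$ be its partner, and let $A$ be the set of good colors of $y$. On the current outer path from $p$ to $q$, let $x^-$ be the predecessor of $x$ and let $x^+$ be the last neighbor of $x$. The operations below do not change this path before the predecessor of the leader being treated. So, by (3), (4) and (6b), $x^-$ is the only earlier outer vertex adjacent to $x$, or to $y$ when $y$ is inner. Moreover, either $x^-=p$, or $x^-$ has four colors and is not adjacent to $m$. If $xx^+$ is a chord, cut off the part beyond it, to be colored later with base $xx^+$.

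Below, to {\it fix} a vertex means to color it, delete it, and remove its color from the lists of all its remaining neighbors. To {\it reserve} colors for a vertex means to delete it and remove those colors from the lists of its inner neighbors only.

\smallskip
(7a) {\it Either $x^+=y$, or $x^+$ is neither a neighbor of $v$ nor in the fan.}

Here $x$ has no fan, so $g$ exists. Fix $x$ with color $g$. If $x^+=q$, this is permitted by the choice of $g$. If $x^+=y$, it keeps three colors. Otherwise $x^+$ became outer through the deletion of a late pair, so it is not adjacent to $m$. By (4b) it is adjacent to no other leader. A deleted partner costs its neighbors at most two colors, so $x^+$ had four colors and keeps three.

\smallskip
In the other cases $x^+$ is a neighbor of $v$ or the last vertex of the fan. We may assume $|L(x^+)|\le3$.

\smallskip
(7b) {\it The vertex $y$ is a child.}

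By (3) and (6a), its neighbors are $v,x,x^+$. Choose $h\in O$, outside $A$ if possible. If $x^-\ne p$, remove $h$ from $L(x^-)$ and reserve $h$ and two more colors of $O$ for $x$. If $x^-=p$, reserve $h$ and one more. We shall use $h$ on $x$ unless it appears on $x^+$. If $h\in A$, then $O=A$ and $a,b\notin A$. So one of $v,x,x^+$ gets a color outside $A$, and $y$ can be made good.

\smallskip
From now on $y$ is inner. If its outer neighbors do not form a subpath, pull $y$ as in (1), which also makes $x$ ordinary. So assume that they do.

\smallskip
(7c) {\it The vertex $y$ is adjacent to both $x^-$ and $x^+$.}

Now $x$ has degree 3. Delete it and restrict $y$ to $A$. A color of $O$ will remain for $x$.

\smallskip
(7d) {\it The vertex $y$ is adjacent to $x^+$ and to the successor of $x^+$.}

Now $x^+$ has degree 3. If $g$ exists, fix $x$ with color $g$. Keep two colors for $x^+$, remove them from $L(y)$, and delete $x^+$. Then $y$ keeps three colors, and $x^+$ can be colored after its successor.

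If $g$ does not exist, then $x$ has a fan and $a,b$ are good for $x$. If, say, $a\notin L(x^+)$, fix $x$ with color $a$, give $v$ color $b$, and color $v_1,\dots,v_{j-1}$ greedily. Again $x^+$ keeps two colors, and we continue as before. If $a,b\in L(x^+)$, reserve for $x$ two colors of $O\setminus L(x^+)$, but let $y$ have the whole list $A$. Then $x$ can be colored after $y$.

\smallskip
In the last two cases $y$ has at most one outer neighbor besides $x$.

\smallskip
(7e) $x^-\ne p$.

Fix $x$ with a color $c\in O\setminus L(x^+)$, and reserve two colors of $A\setminus\{c\}$ for $y$.

\smallskip
(7f) $x^-=p$.

If two colors of $O$ lie outside $A$, reserve them for $x$ and restrict $y$ to $A$. Otherwise write $O=\{1,2,o\}$ with $1,2\in A$. If $y$ is not adjacent to $x^+$, reserve $\{1,2\}$ simultaneously for $x$ and $y$.

So let $y$ be adjacent to $x^+$, and let $z$ be the other common neighbor of $x$ and $y$. It is inner. If $z$ is not adjacent to $m$, reserve $\{1,o\}$ for $x$ and, simultaneously, $\{1,2\}$ for $y$. We shall color $(x,y)$ with $(o,2)$, $(o,1)$ or $(1,2)$, according as $x^+$ has color 1, color 2 or neither.

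Finally let $z$ be adjacent to $m$. Delete $x$ and the inside of $pxzm$, add $pz$ if it is missing, and restrict $y$ to $A$. The cycle will be filled by (2) once $x$ is colored. If $x$ has no fan or $j=1$, then only $p,z,y,x^+,v$ restrict $x$, so one of its six original colors remains.

Suppose that $j\ge2$. If $L(v_{j-1})=\{a,b,\gamma\}$ for some $\gamma$, remove two colors of $O\setminus\{\gamma\}$ from $L(z)$. After $z,y,x^+$ are colored, at least two original colors remain for $x$. If one is outside $\{a,b\}$, use it and color the fan backwards. Otherwise $a$ and $b$ both remain. The precaution at $z$ then shows that $L(v_{j-1})\ne\{a,b,\vp(x^+)\}$. Hence we can color $x$ with $a$ or $b$ so that $v_{j-1}$ keeps two colors, and then color the fan forwards.

\smallskip
In every case, a vertex that becomes outer keeps at least three colors. By (5), it can be adjacent to $m$ only when the pair of $u_1$ is treated, and then it loses at most two colors. When no leader remains, we therefore have a smaller instance of the lemma. Its coloring extends to $G$, a contradiction.
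\eop

\begin{theo}
The triple $(2,6,4)$ is sufficient.
\end{theo}

\pf
In a system of kind (C), go through the pieces from last to first. Merge $X_i$ if three pairs enter it, or if an entering pair has an end adjacent in $\Gamma$ to three vertices of $T_i$. In either case all special vertices of $T_i$ have their partners in $X_i$, so no triangle is used twice.

If exactly two pairs enter $X_i$, then $i>1$. Join their ends in $T_i$ by an edge, and treat this edge as a pair when coloring the earlier pieces. The matching there remains induced. When we come to color $X_i$, one of the two old pairs will already have a good end.

Now color the pieces in order. At most one entering pair $xy$, with $x\in T_i$, still needs a good end, and $y$ has at most two neighbors in $T_i$. In a planar piece, give $y$ a good color, delete $x$ and $y$, and apply Lemma~\ref{lemC} as in step (2). If there is no such pair, apply the lemma directly, treating a precolored triangle as in step (3). In a piece $V_8$, choose an uncolored end of each pair that needs one. These ends are independent and each has at most one colored neighbor. Give them good colors, and finish greedily.
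\eop

\section{$G$ is 3-connected}

\begin{lem}\label{lemD}
Let $G$ be a plane graph with outer cycle $C$ and base $pq$. Suppose that its bounded faces are triangles, except for some {\em marked} faces bounded by pairwise disjoint induced 4-cycles. Suppose that no marked face contains $p$, $q$ and two more outer vertices. Let each uncolored vertex on a marked face have 6 colors if it is inner and 4 if it is outer, at most three of them bad. Let each other uncolored vertex have 5 colors if it is inner and 3 if it is outer.

Then the coloring extends so that each marked face has a good vertex that was not precolored. The same holds if $C$ is a triangle and all its vertices are precolored.
\end{lem}

\pf
We use induction on the number of vertices, and apply the first of the following cases that occurs.

\step{(1) A marked face $xyzt$ has only outer vertices.}

Choose the notation so that the chord $xy$ separates the face from the edge $pq$, and so that $x\notin\{p,q\}$. Remove a good color $g$ of $t$ from $L(x)$, and color the side of $xy$ containing $pq$. Give $t$ color $g$, and color $z$. Then color the parts beyond $yz$, $zt$ and $tx$.

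\step{(2) $C$ has a chord.}

Color the side containing $pq$, and then the other side. The condition on the new base holds because (1) does not apply.

\step{(3) Opposite vertices $x,z$ of a marked face $xyzt$ are outer.}

Split $G$ at $\{x,z\}$ into $G_1$, containing $pq$ and $t$, and $G_2$, containing $y$. If $t$ is inner in $G$, restrict it to three good colors. It is outer in $G_1$, so we can color $G_1$, and then $G_2+xz$ with base $xz$.

If $t$ is outer, then $G_1$ is the path $xtz$ and $y$ is inner. By symmetry the base is $xt$. Delete $t$ and remove its color from $L(z)$. Give $y$ a good color not used on $x$, and take $xy$ as the new base.

\step{(4) None of the above.}

Let $W$ begin with $p,v,w$. Choose $a,b\in L(v)$ different from the color of $p$. If $v$ is precolored, let $a=b$ be its color. Delete $v$, and remove $a,b$ from the lists of its inner neighbors. If $v$ is on a marked face, the opposite vertex is inner and not adjacent to $v$. It becomes outer, and we restrict it to three good colors. If induction applies to $G-v$, we finish by coloring $v$.

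Otherwise there is a marked face $pqzx$ in which both $x$ and $z$ are inner neighbors of $v$. If possible, choose a good color $g$ of $x$ different from $a$, $b$ and the color of $p$. If there is none, then $a\ne b$ and both are good for $x$. Color $z$, avoiding $a$, $b$, $g$ and the color of $q$. Color the part of $G-v$ beyond $zq$, and then $v$. Give $x$ color $g$, or else the color of $\{a,b\}$ not used on $v$. Finally color the insides of the triangles $pvx$ and $vxz$ by induction.
\eop

\begin{theo}
Every 3-connected non-complete $K_5$-minor-free graph with $d(S_6)\ge3$ is $f_6$-list colorable.
\end{theo}

\pf
Consider a marker $h$ in a system of kind (D). If $h\notin T$ and the first piece containing $h$ contains all four neighbors of $h$, assign $h$ to that piece. Otherwise there are a neighbor $z$ of $h$ and a piece $X_i$ with $h\in T_i$ and $z\in X_i-T_i$. Select one such $z$ and restrict it to its good colors.

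No marker is assigned to a piece $V_8$, and a selected vertex of $X_i-T_i$ has at most two neighbors there that receive colors. So such a piece can be colored greedily.

In a planar piece $X_i$, keep the edges of $\Gamma$ and those within $T_i$. Join the four neighbors of each assigned marker in their cyclic order, and delete all markers. Since $X_i$ has no separating triangle, these 4-cycles are induced and bound faces. Mark these faces. If $T_i$ is a triangle without markers, apply the last sentence of Lemma~\ref{lemD}. Otherwise at most two vertices are precolored. They lie on an unmarked face together with all selected vertices of $X_i-T_i$. Take this face as the outer face, add new vertices as in Section 2, and apply Lemma~\ref{lemD}.
\eop

This completes the proof of Theorem~\ref{main}.

\section{The case $k=5$}

Problem 4 of \cite{CPTV} asks whether $d(S_5)\ge5$ suffices for connected planar graphs. A small change to the example of that paper shows that it does not.

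\begin{theo}
There is a connected planar graph with $d(S_5)=6$ that is neither a Gallai tree nor $f_5$-list colorable.
\end{theo}

\pf
In the planar example of \cite[Section 5]{CPTV}, the set $S_5$ consists of vertices of degree 3, and $d(S_5)=4$. Join each such vertex $z$ to two new adjacent vertices. Give both the same list of two new colors, and add these colors to $L(z)$. Now $z$ has degree 5, but it must still use one of its old colors. The new components of $G[S_5]$ are at distance at least 6.
\eop

Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle \cite{DLMP} proved that a precoloring of sufficiently distant vertices in a planar graph extends from lists of size 5. We need this for $K_5$-minor-free graphs. Given lists of size at least 5 and a set $Y\subseteq V(G)$, call $G$ {\it $Y$-critical} if for every $v\notin Y$ some coloring of $Y$ extends to $G-v$ but not to $G$.

\begin{theo}[Postle and Thomas \cite{PT}]\label{pt}
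There is an integer $c$ such that every planar $Y$-critical graph has at most $c|Y|$ vertices.
\end{theo}

We may assume $c\ge8$.

\begin{theo}
The triple $(1,5,62c+3)$ is sufficient.
\end{theo}

\pf
We first show that a $K_5$-minor-free $Y$-critical graph has at most $31c|Y|$ vertices. Arrange its pieces in a tree, joining $X_i$ to an earlier piece containing $T_i$. Call a vertex {\it private} if it lies in only one piece. By \cite{T}, or greedily in $V_8$, any coloring of a clique of size at most 3 extends to a piece. Hence a piece whose non-private vertices lie in one such clique has a private vertex in $Y$. In particular, the tree has at most $|Y|$ leaves.

Mark each piece that has a private vertex in $Y$ or has degree at least 3 in the tree. The degrees of the marked pieces sum to at most $5|Y|$. An unmarked piece has two different attachment sets. It is not $V_8$, since a vertex outside $Y$ cannot have degree at most 3. So the union of a path of unmarked pieces is planar.

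Cut all tree edges at marked pieces. Each resulting part is planar or has eight vertices. It is critical with respect to the set formed by its vertices in $Y$ and in the attachment sets of the cut edges. These sets have total size at most $|Y|+2\cdot3\cdot5|Y|$. Theorem~\ref{pt} gives the bound.

Now let $d(S_5)\ge62c+3$. For each component of $G[S_5]$, precolor one neighbor so as to prevent blocking, using Observation~\ref{rainbow}. Suppose that this precoloring does not extend to $G[B_5]$. Take a minimal induced subgraph $G'$ to which it does not extend, and let $Y$ be the set of precolored vertices in $G'$. Then $G'$ is connected and $Y$-critical. Also $|Y|\ge2$, since one precolored vertex extends piece by piece. The vertices of $Y$ are at distance at least $62c+1$. So the balls of radius $31c$ around them in $G'$ are disjoint, and each has more than $31c$ vertices. This contradicts the bound.
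\eop

\section{Open problems}

For $r\le3$, only the exact distances for $k=5$ remain unknown. Our upper bound is surely far from the truth.

\begin{prob}
Is $(1,5,7)$ sufficient?
\end{prob}

\begin{prob}
Is $(2,5,5)$, or at least $(3,5,5)$, sufficient?
\end{prob}

We do not know the answers even for planar graphs.

\begin{thebibliography}{99}

\bibitem{B} O.~V. Borodin, Criterion of chromaticity of a degree prescription (in Russian), Abstracts of the IV All-Union Conference on Theoretical Cybernetics, Novosibirsk, 1977, 127--128.

\bibitem{CPTV} D.~W. Cranston, A. Pruchnewski, Zs. Tuza and M. Voigt, List colorings of $K_5$-minor-free graphs with special list assignments, J. Graph Theory 71 (2012), 18--30; arXiv:1105.2532.

\bibitem{DLMP} Z. Dvo\v{r}\'ak, B. Lidick\'y, B. Mohar and L. Postle, 5-list-coloring planar graphs with distant precolored vertices, J. Combin. Theory Ser. B 122 (2017), 311--352.

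\bibitem{ERT} P. Erd\H{o}s, A.~L. Rubin and H. Taylor, Choosability in graphs, Congr. Numer. 26 (1979), 125--157.

\bibitem{H} J.~P. Hutchinson, On list-coloring outerplanar graphs, J. Graph Theory 59 (2008), 59--74.

\bibitem{JXXZ} Y. Jiang, H. Xu, X. Xu and X. Zhu, Degree-truncated choosability of planar graphs, arXiv:2406.06035.

\bibitem{PT} L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, Trans. Amer. Math. Soc. Ser. B 5 (2018), 167--221; arXiv:1609.06749.

\bibitem{S} R. \v{S}krekovski, Choosability of $K_5$-minor-free graphs, Discrete Math. 190 (1998), 223--226.

\bibitem{T} C. Thomassen, Every planar graph is 5-choosable, J. Combin. Theory Ser. B 62 (1994), 180--181.

\bibitem{W} K. Wagner, \"Uber eine Eigenschaft der ebenen Komplexe, Math. Ann. 114 (1937), 570--590.

\bibitem{Z} H. Zhou, Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs, arXiv:2610.36586.

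\bibitem{ZZZ} H. Zhou, J. Zhu and X. Zhu, Degree-truncated choosability of graphs, arXiv:2507.10453.

\end{thebibliography}

\end{document}
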